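\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}

\newcommand{\Ps}{{\mathscr{P}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\bfn}{{\mathbf{n}}}
\newcommand{\bfv}{{\mathbf{v}}}
\newcommand{\bfw}{{\mathbf{w}}}
\newcommand{\bfo}{{\mathbf{1}}}
\newcommand{\FI}{{\mathrm{FI}}}

\title{Optimal regularity bounds for $\FI^m$-modules}
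\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m \geqslant 2$ and $0 \leqslant d < r$. Over every commutative ring we determine the best possible upper bound for the regularity of $\FI^m$-modules generated in degrees $\leqslant d$ and related in degrees $\leqslant r$. It equals $ms-2$, where $s$ does not depend on $m$ and is the threshold for solvability of an explicit system of linear equations. Over a field of characteristic 0 the bound is $mr-2$. In general it is at most $m(d+r)-2$, and we determine exactly when this value is attained. We also give the optimal range in which shifted modules become relative projective, and an explicit range for representation stability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Li and Yu proved in \cite{LY} that $\FI^m$ is locally Noetherian over a commutative Noetherian ring; equivalently, the syzygies of a finitely generated module are generated in finite degrees. They deduced that such a module becomes relative projective after enough shifts, and that it is representation stable in characteristic 0. These theorems do not bound the degrees of the syzygies, or the number of shifts, in terms of a presentation. In \cite[Subsection 6.1]{LY} they asked for a bound on the regularity in terms of the first few homological degrees.

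For $m = 1$, Church and Ellenberg \cite{CE} proved that a module generated in degrees $\leqslant d$ and related in degrees $\leqslant r$, where $d<r$, has regularity at most $d+r-1$, and this is sharp. For $m \geqslant 2$, Gan and Li \cite{GL} showed that the regularity is finite over any commutative ring. The best bound we know of is that of Gan and Ta \cite[Theorem 1.6]{GT1}. It is a recursively defined function $\rho_m(d,r)$, which they do not expect to be sharp. Already for $m=2$ their recursion gives $\rho_2(d,r) \geqslant 2^d(3r+1)$.

In this paper we find the optimal bound for all $m \geqslant 2$, all $d<r$, and all coefficient rings. Unlike the bound for $\FI$, it depends on the ring.

\subsection{Notation}

We fix a nonzero commutative ring $k$ and write $[n] = \{1, \ldots, n\}$. An object of $\FI^m$ is regarded as a finite set $X = X_1 \sqcup \ldots \sqcup X_m$ whose points have one of $m$ colors, and morphisms are injections preserving colors. The \emph{degree} of $X$ is $|X|$, and its \emph{type} is $\tau(X) = (|X_1|, \ldots, |X_m|)$. We order $\N^m$ componentwise, denote its standard basis vectors by $\bfo_i$, and put $|\bfw| = w_1 + \ldots + w_m$.

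An $\FI^m$-module $V$ is a functor $X \mapsto V_X$ to $k$-modules. The module $M(R)$ has as its value on $Y$ the free $k$-module on the morphisms $R \to Y$. A \emph{free} module is a direct sum of such modules. For $D \subseteq R$, restricting injections gives a homomorphism $M(R) \to M(D)$, written $\mu \mapsto \mu|_D$. We identify $M(\emptyset)_Y$ with $k$, so that $\mu|_\emptyset$ is the sum of the coefficients of $\mu$. The shift functor is $(\Sigma_i V)_Y = V_{Y \sqcup \{\ast\}}$, where $\ast$ has color $i$, and $D_iV$ is the cokernel of the natural map $V \to \Sigma_i V$.

Let $H_0(V)_Y$ be the quotient of $V_Y$ by the images of the $V_{Y'}$ with $Y' \subsetneq Y$, and let $H_j$ be the left derived functors of $H_0$. Put
\begin{equation*}
\hd_j(V) = \sup \{ |Y| \mid H_j(V)_Y \neq 0 \}, \qquad \reg(V) = \sup \{ \hd_j(V) - j \mid j \geqslant 0 \},
\end{equation*}
with $\hd_j(V) = -1$ if $H_j(V) = 0$, and put $\gd(V) = \hd_0(V)$. For $0 \leqslant d < r$ we say that $V$ is \emph{presented in degrees $(d,r)$} if $\gd(V) \leqslant d$ and $\hd_1(V) \leqslant r$. Equivalently, there is an exact sequence
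\begin{equation} \label{presentation}
0 \to Z \to F \to P \to V \to 0
\end{equation}
with $F$ and $P$ free, $\gd(F) \leqslant r$ and $\gd(P) \leqslant d$. No finite generation is assumed.

\subsection{Regularity}

The answer involves one number, which is defined in terms of uncolored sets.

\begin{definition} \label{threshold}
For $0 \leqslant d < r$, let $s_k(d,r)$ be the least $N$ for which there are elements $\theta_R \in M(R)_{[N]}$, indexed by the subsets $R \subseteq [d+r]$ with $|R| \leqslant r$, such that
\begin{equation*}
\theta_\emptyset = 1, \qquad \theta_R|_D = \theta_D \quad \text{whenever } D \subseteq R \text{ and } |D| \leqslant d.
\end{equation*}
\end{definition}

For each $N$ this is a finite system of linear equations with integer coefficients. It has no solution if $N < r$, and the inclusions solve it if $N = d+r$. Thus
\begin{equation*}
r \leqslant s_k(d,r) \leqslant d+r.
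\end{equation*}

\begin{theorem} \label{main}
Let $m \geqslant 2$, $0 \leqslant d < r$, and $s = s_k(d,r)$.
\begin{enumerate}
\item Every $\FI^m$-module $V$ over $k$ presented in degrees $(d,r)$ satisfies
\begin{equation*}
\reg(V) \leqslant ms-2.
\end{equation*}
\item There is a finitely presented $\FI^m$-module $V$ over $k$, presented in degrees $(d,r)$, such that $\hd_j(V) = ms-2+j$ for every $j \geqslant 2$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (2), the resulting bound on $\hd_j$ is optimal for each $j \geqslant 2$. The assumption $d<r$ costs nothing, since generators of degree $\geqslant r$ do not affect higher homology; see Remark \ref{large generators}.
\end{remark}

\subsection{Dependence on the ring}

We say that a prime $p$ \emph{separates} $d$ and $r$ if there is no position at which the base $p$ expansions of $d$ and $r$ both have a nonzero digit. For instance, this holds if $r$ is divisible by a power of $p$ greater than $d$.

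\begin{theorem} \label{values}
Let $0 \leqslant d < r$.
\begin{enumerate}
\item One has $s_k(d,r) = r$ if and only if $r!/(r-d)!$ is invertible in $k$.
\item For $d \geqslant 1$, one has $s_k(d,r) = d+r$ if and only if some prime separating $d$ and $r$ is not invertible in $k$.
\item If $k$ is a field of characteristic $p > d$, then $s_k(d,r) = \max \{ r, \, p \lfloor r/p \rfloor + d \}$.
\end{enumerate}
\end{theorem}

The two theorems give the following explicit statements.

\begin{corollary}
Let $m \geqslant 2$, and let $V$ be an $\FI^m$-module presented in degrees $(d,r)$.
\begin{enumerate}
\item If $k$ is a field of characteristic 0, or more generally if $r!/(r-d)!$ is invertible in $k$, then $\reg(V) \leqslant mr-2$. This is attained for all $m$, $d$, $r$.
\item Over any $k$, one has $\reg(V) \leqslant m(d+r)-2$. Over $\Z$, and over each field of positive characteristic, this is attained for every $m$ and $d$ and infinitely many $r$.
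\end{enumerate}
\end{corollary}

\begin{example}
Let $m=2$. Take generators $v$, $x$, $y$ of types $(0,0)$, $(1,0)$, $(0,1)$, and relations $x_1 + x_2 = v$ and $y_1 + y_2 = v$. If 2 is invertible, the regularity is at most 2. In characteristic 2, the three relations $x_a + x_b = v$ and the three relations $y_a + y_b = v$ on a set of type $(3,3)$ add up to zero. This syzygy is minimal, because in a syzygy on a smaller set the coefficients of the relations of the first kind sum to zero. Hence $\hd_2 = 6$ and the regularity is 4.
\end{example}

\subsection{Stable ranges}

By \cite[Theorem 1.3]{LY}, a module $V$ with $\gd(V) < \infty$ is \emph{relative projective} if and only if $H_1(V) = 0$, if and only if $H_j(V) = 0$ for all $j \geqslant 1$. The next theorem makes the ranges in \cite[Theorems 1.5 and 1.8]{LY} explicit.

\begin{theorem} \label{shift}
Let $m \geqslant 1$, and let $V$ be an $\FI^m$-module presented in degrees $(d,r)$.
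\begin{enumerate}
\item If $n_i \geqslant d+r$ for all $i \in [m]$, then $\Sigma_1^{n_1} \ldots \Sigma_m^{n_m} V$ is relative projective. Over every $k$, the number $d+r$ is optimal in each coordinate.
\item If $k$ is a field of characteristic 0 and $V$ is finitely generated, then $V$ is representation stable in the sense of \cite[Definition 1.7]{LY} in the range $n_i \geqslant d+r$, $i \in [m]$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=1$ these ranges are known; see \cite{CMNR, R} for (1) and \cite{CEF} for (2). Statement (2) is a direct consequence of that case. Statement (1) is used in the proof of Theorem \ref{main}(2).
\end{remark}

\subsection{Remarks}

We enlarge $\FI^m$ to a linear category of \emph{pseudo-injections}, which acts on every term of \eqref{presentation}. It then suffices to bound the regularity of the representable modules of this category. We filter them by a weight $\bfw \in \N^m$. On the part of weight $\bfw$, the color $i$ contributes at most $s - |\bfw| + 2w_i$ to the regularity. These contributions add up to $ms - (m-2)|\bfw|$, which explains the hypothesis $m \geqslant 2$.

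Several ingredients have precedents. For $m=1$ and $d=r$, pseudo-injections are essentially the designs for the pigeonhole principle used in proof complexity; see \cite{BCEIP}, and see \cite{Raz} for the degree lower bound which gives their existence over fields. The analogy between that subject and representation stability is noted in \cite{Riis}. Additional operations on $\FI$-modules in large degrees appear in the work of Patzt and Wiltshire-Gordon \cite{PW}. Our weight is a characteristic-free version of the one in \cite{CEF}. We pass from one color to several by the spectral sequence used in \cite{GT1}, and we use the theorem of Church and Ellenberg as an input.

\section{Preliminary results}

This section collects standard facts on homology, and one combinatorial lemma.

\subsection{The Koszul complex}

For a finite set $S$ let $\det S$ be the top exterior power of $\Z^S$. The Koszul complex of an $\FI^m$-module $V$ at $Y$ is
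\begin{equation*}
C_j(V)_Y = \bigoplus_{S \subseteq Y, \; |S| = j} V_{Y \setminus S} \otimes \det S.
\end{equation*}
Its differential is the alternating sum of the maps which return one point of $S$ to $Y \setminus S$. For $m=1$ the following lemma is in \cite{CE, Gan}.

\begin{lemma} \label{koszul}
Let $V$ be an $\FI^m$-module.
\begin{enumerate}
\item The homology of $C_\bullet(V)_Y$ is $H_\bullet(V)_Y$.
\item If $V_Y = 0$ whenever $|Y| \geqslant b$, where $b \geqslant 0$, then $\reg(V) \leqslant b-1$.
\item If $\ast$ has color $i$, then $C_\bullet(V)_{Y \sqcup \{\ast\}}$ is the mapping cone of $C_\bullet(V)_Y \to C_\bullet(\Sigma_iV)_Y$. In particular, there is a long exact sequence
\begin{equation*}
\ldots \to H_{j+1}(V)_{Y \sqcup \{\ast\}} \to H_j(V)_Y \to H_j(\Sigma_i V)_Y \to H_j(V)_{Y \sqcup \{\ast\}} \to \ldots.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
The complex is exact in $V$, commutes with direct sums, and has the correct zeroth homology. For $V = M(R)$ it is the direct sum, over all $f: R \to Y$, of the augmented chain complexes of the simplices on $Y \setminus f(R)$, with the empty face in degree 0. These have no homology in positive degrees. This proves (1), and (2) follows. For (3), separate the subsets $S$ containing $\ast$ from the others.
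\end{proof}

\begin{lemma} \label{formal}
Let $\rho \geqslant 0$.
\begin{enumerate}
\item Let $0 \to U \to V \to W \to 0$ be exact. If $\reg(U) \leqslant \rho$, then $\reg(V) \leqslant \rho$ if and only if $\reg(W) \leqslant \rho$. In any case, $\reg(U) \leqslant \max \{ \reg(V), \, \reg(W)+1 \}$.
\item Let $0 \to E_n \to \ldots \to E_0 \to 0$ be a complex of modules. If $E_1, \ldots, E_n$ and all homology modules of the complex have regularity at most $\rho$, then so does $E_0$.
\item If $V$ has a left resolution by modules of regularity at most $\rho$, then $\reg(V) \leqslant \rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Use the long exact sequence of homology.

(2): Let $B_j \subseteq Z_j \subseteq E_j$ be the boundaries and cycles. Start with $B_n = 0$. By (1), the bound passes from $B_j$ to $Z_j$, and for $j \geqslant 1$ from $Z_j$ to $B_{j-1} \cong E_j/Z_j$. It therefore holds for $Z_0 = E_0$.

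(3): We prove $\hd_j(V) \leqslant \rho + j$ for all such $V$ by induction on $j$. If $E_0 \to V$ starts the resolution, its kernel $U$ satisfies the same hypothesis, and $H_j(E_0) \to H_j(V) \to H_{j-1}(U)$ is exact.
\end{proof}

Given an exact sequence \eqref{presentation} with $F$ and $P$ free, dimension shifting gives an exact sequence and isomorphisms
\begin{equation} \label{dimension shift}
0 \to H_2(V) \to H_0(Z) \to H_0(F), \qquad H_{j+2}(V) \cong H_j(Z) \quad (j \geqslant 1).
\end{equation}

\begin{lemma} \label{kernel}
Let $t \geqslant 0$, and let $Z$ be the kernel of a map $F \to P$ of free $\FI$-modules with $\gd(F) \leqslant t$ and $\gd(P) \leqslant t-1$. Then $\reg(Z) \leqslant 2t$.
\end{lemma}

\begin{proof}
For $t=0$ one has $Z = F$. Let $t \geqslant 1$. The cokernel $V$ is presented in degrees $(t-1,t)$. By \cite[Theorem A]{CE}, an $\FI$-module presented in degrees $(d,r)$ has $\hd_j \leqslant j+d+r-1$ for $j \geqslant 1$. That theorem is stated over $\Z$, but by Lemma \ref{koszul} homology depends only on the underlying abelian groups. Thus $\hd_{j+2}(V) \leqslant j+2t$ for $j \geqslant 0$, and we apply \eqref{dimension shift}.
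\end{proof}

\begin{remark} \label{large generators}
Suppose that $\gd(V) < \infty$ and $\hd_1(V) \leqslant r$, where $r \geqslant 1$. Let $V'$ be the submodule generated by the values of $V$ in degrees $<r$. Then $H_1(V/V')$ vanishes in degrees $\leqslant r$ by Lemma \ref{koszul}(1), and in degrees $>r$ by the long exact sequence. So $V/V'$ is relative projective, and $H_j(V') \cong H_j(V)$ for $j \geqslant 1$. In particular, $V'$ is presented in degrees $(r-1,r)$, and Theorem \ref{main} applies to it.
\end{remark}

\subsection{Cross cycles}

In this subsection $m=1$. The union of two injections with disjoint domains and disjoint images is denoted by $f \sqcup g$. We extend this notation bilinearly when all the unions involved are defined. Put
\begin{equation*}
N(T) = \{ \nu \in M(T) \mid \nu|_D = 0 \text{ for all } D \subsetneq T \}.
\end{equation*}
Choose $2|T|$ distinct points $b_u, c_u \in Y$, $u \in T$. The element
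\begin{equation*}
\xi = \bigsqcup_{u \in T} \big( [u \mapsto b_u] - [u \mapsto c_u] \big)
\end{equation*}
lies in $N(T)_Y$. We call it a \emph{cross cycle} on $T$, and call the set of chosen points its \emph{support}. For $T = \emptyset$ we have $\xi = 1$.

For $|Y| \geqslant |T|$, the group $N(T)_Y$ is the top homology of a chessboard complex, for which Shareshian and Wachs \cite{SW} constructed a basis. We only need the following.

\begin{lemma} \label{cross}
If $|Y| \geqslant 2|T|$, then $N(T)_Y$ is spanned by cross cycles.
\end{lemma}

\begin{proof}
We use induction on $|T|$, the empty case being clear. Choose $u \in T$ and put $T' = T \setminus \{u\}$. Write $\nu \in N(T)_Y$ as
\begin{equation*}
\nu = \sum_{y \in Y} [u \mapsto y] \sqcup \nu_y, \qquad \nu_y \in M(T')_{Y \setminus \{y\}}.
\end{equation*}
Restricting to proper subsets containing $u$ shows that $\nu_y \in N(T')_{Y \setminus \{y\}}$. Restricting to $T'$ shows that $\sum_y \nu_y = 0$. So $(\nu_y)$ is a cycle in $C_1(N(T'))_Y$. By Lemma \ref{kernel}, $\hd_1(N(T')) \leqslant 2|T| - 1 < |Y|$, so this cycle is a boundary. This means that $\nu$ is a sum of elements
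\begin{equation*}
\big( [u \mapsto b] - [u \mapsto c] \big) \sqcup \nu', \qquad \nu' \in N(T')_{Y \setminus \{b,c\}},
\end{equation*}
and the induction hypothesis applies to each $\nu'$.
\end{proof}

\section{Pseudo-injections}

In this section we construct the enlarged category and prove an extension property for its morphisms.

\subsection{The category}

Let $0 \leqslant d \leqslant r$.

\begin{definition}
Let $X$ and $Y$ be objects of $\FI^m$. A \emph{$(d,r)$-pseudo-injection} from $X$ to $Y$ is a family $\theta$ of elements $\theta_R \in M(R)_Y$, for $R \subseteq X$ with $|R| \leqslant r$, such that $\theta_R|_D = \theta_D$ whenever $D \subseteq R$ and $|D| \leqslant d$. Its \emph{mass} is $\theta_\emptyset \in k$. These families form a $k$-module $\Ps^m_{d,r}(X,Y)$. We omit the superscript if $m=1$.
\end{definition}

Thus the $\FI^m$-module $\Ps^m_{d,r}(X,-)$ is the kernel of the map of free modules
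\begin{equation} \label{equations}
\bigoplus_{\substack{R \subseteq X \\ |R| \leqslant r}} M(R) \longrightarrow \bigoplus_{\substack{D \subsetneq R \subseteq X \\ |D| \leqslant d, \; |R| \leqslant r}} M(D), \qquad (\theta_R) \mapsto (\theta_R|_D - \theta_D).
\end{equation}
A morphism $h: X \to Y$ of $\FI^m$ gives the pseudo-injection $(h|_R)_R$, of mass 1.

For any object $R$ with $|R| \leqslant r$, a pseudo-injection $\theta$ defines a linear map $M(R)_X \to M(R)_Y$ by
\begin{equation*}
\theta \cdot f = \theta_{f(R)} \circ f \qquad (f: R \to X).
\end{equation*}
Checking on basis elements, one sees that for $\mu \in M(R)_X$ and a morphism $g: D \to R$,
\begin{equation} \label{naturality}
(\theta \cdot \mu) \circ g = \theta \cdot (\mu \circ g) \qquad \text{if $|D| \leqslant d$ or $g$ is bijective.}
\end{equation}
Define composition by $(\eta\theta)_R = \eta \cdot \theta_R$. The first case of \eqref{naturality} shows that $\eta\theta$ is a pseudo-injection. The second shows that $(\eta\theta) \cdot \mu = \eta \cdot (\theta \cdot \mu)$, and hence that composition is associative. We obtain a $k$-linear category $\Ps^m_{d,r}$ with a functor $\FI^m \to \Ps^m_{d,r}$. Mass is multiplicative. If $d' \leqslant d$ and $d' \leqslant r' \leqslant r$, forgetting the components with $|R| > r'$ gives a \emph{truncation} functor $\Ps^m_{d,r} \to \Ps^m_{d',r'}$.

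A $\Ps^m_{d,r}$-module is a $k$-linear functor to $k$-modules. Its regularity is that of the underlying $\FI^m$-module.

\begin{lemma} \label{action}
An exact sequence \eqref{presentation}, with $F$ and $P$ free, $\gd(F) \leqslant r$ and $\gd(P) \leqslant d$, underlies an exact sequence of $\Ps^m_{d,r}$-modules.
\end{lemma}

\begin{proof}
We have defined an action on each summand of $F$ and $P$. Each component $M(R) \to M(D)$ of the map $F \to P$ is a linear combination of maps $\mu \mapsto \mu \circ g$ with $g: D \to R$ and $|D| \leqslant d$. By \eqref{naturality} it commutes with the action, which therefore passes to the kernel and cokernel.
\end{proof}

\subsection{Existence}

In the rest of this section $m=1$.

\begin{lemma} \label{spanning}
Let $|Y| \geqslant 2t$. Suppose that for each $T \subseteq X$ with $|T| \leqslant t$ and each cross cycle $\xi \in N(T)_Y$ we are given $\theta^\xi \in \Ps_{t,t}(X,Y)$, with $\theta^\xi_T = \xi$ and $\theta^\xi_D = 0$ unless $T \subseteq D$. Then the elements $\theta^\xi$ span $\Ps_{t,t}(X,Y)$.
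\end{lemma}

\begin{proof}
List the subsets of $X$ of size at most $t$ in order of nondecreasing size. Given $0 \neq \mu \in \Ps_{t,t}(X,Y)$, let $T$ be the first subset with $\mu_T \neq 0$. Then $\mu_T \in N(T)_Y$. By Lemma \ref{cross} we can cancel $\mu_T$ by subtracting a combination of the $\theta^\xi$ with $\xi$ a cross cycle on $T$. This does not change earlier components. Now repeat.
\end{proof}

\begin{lemma} \label{retraction}
Let $0 \leqslant d \leqslant r$.
\begin{enumerate}
\item If $0 \leqslant t \leqslant |R|$ and $|Y| \geqslant |R| + t$, then the map $M(R)_Y \to \Ps_{t,t}(R,Y)$, $\mu \mapsto (\mu|_D)_D$, is surjective.
\item If $A \subseteq X$ and $|A| \geqslant d+r$, then there is $\pi \in \Ps_{d,r}(X,A)$ such that $\pi_R$ is the inclusion whenever $R \subseteq A$. In other words, the inclusion $A \to X$ has a left inverse in $\Ps_{d,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
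(1): Let $\xi$ be a cross cycle on $T \subseteq R$ with support $B$, where $|T| \leqslant t$. Since $|Y| - 2|T| \geqslant |R| - |T|$, there is an injection $g: R \setminus T \to Y \setminus B$. The images of the elements $\xi \sqcup g$ satisfy the hypothesis of Lemma \ref{spanning}.

(2): Define $\pi_R$ by induction on $|R|$. For $R \subseteq A$ take the inclusion. Otherwise put $t = \min \{ d, |R|-1 \}$. The elements $\pi_D$ with $D \subseteq R$ and $|D| \leqslant t$ form an element of $\Ps_{t,t}(R,A)$, and by (1) we can choose a preimage $\pi_R$.
\end{proof}

\begin{lemma} \label{properties of s}
Let $0 \leqslant d < r$.
\begin{enumerate}
\item If $|Y| \geqslant s_k(d,r)$, then $\Ps_{d,r}(X,Y)$ has an element of mass 1 for every finite set $X$.
\item The function $s_k(d,r)$ is nondecreasing in each variable.
\item For $0 \leqslant u \leqslant d$, one has $s_k(d-u,r-u) \leqslant s_k(d,r) - u$.
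\end{enumerate}
\end{lemma}

\begin{proof}
Put $s = s_k(d,r)$.

(1): There is an element of mass 1 from $X$ to $[d+r]$: use an injection if $|X| \leqslant d+r$, and Lemma \ref{retraction}(2) otherwise. Compose it with an element of mass 1 from $[d+r]$ to $[s]$, and then with an injection $[s] \to Y$.

(2): This follows from (1) by truncation.

(3): It suffices to treat $u = 1$. By (1), choose $\theta \in \Ps_{d,r}(X \sqcup \{\ast\}, [s])$ of mass 1, where $X = [d+r-2]$. For $y \in [s]$ choose a bijection $g_y: [s] \setminus \{y\} \to [s-1]$. For $R \subseteq X$ define a linear map
\begin{equation*}
\kappa: M(R \sqcup \{\ast\})_{[s]} \to M(R)_{[s-1]}, \qquad f \mapsto g_{f(\ast)} \circ f|_R.
\end{equation*}
Then $\kappa(\mu)|_D = \kappa(\mu|_{D \sqcup \{\ast\}})$, and $\kappa$ preserves sums of coefficients. So the elements $\kappa(\theta_{R \sqcup \{\ast\}})$ with $|R| \leqslant r-1$ form an element of $\Ps_{d-1,r-1}(X,[s-1])$ of mass 1.
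\end{proof}

\subsection{The extension property}

The following proposition extends Lemma \ref{properties of s}(1), which is the case $t=0$.

\begin{proposition} \label{extension}
Let $0 \leqslant t \leqslant d < r$ and $|Y| \geqslant s_k(d,r) + t$. Then the truncation map $\Ps_{d,r}(X,Y) \to \Ps_{t,t}(X,Y)$ is surjective for every $X$.
\end{proposition}

\begin{proof}
Note that $|Y| \geqslant 2t$. Let $\xi$ be a cross cycle on $T \subseteq X$ with support $B$, and suppose that $u = |T| \leqslant t$. By Lemma \ref{properties of s}(3),
\begin{equation*}
|Y \setminus B| \geqslant s_k(d,r) + t - 2u \geqslant s_k(d,r) - u \geqslant s_k(d-u,r-u).
\end{equation*}
So there is $\phi \in \Ps_{d-u,r-u}(X \setminus T, Y \setminus B)$ of mass 1. For $R \subseteq X$ with $|R| \leqslant r$, put
\begin{equation*}
\theta^\xi_R = \begin{cases} \xi \sqcup \phi_{R \setminus T}, & \text{if } T \subseteq R; \\ 0, & \text{otherwise.} \end{cases}
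\end{equation*}
Let $D \subseteq R$ with $|D| \leqslant d$. If $T \not\subseteq D$, then $\theta^\xi_R|_D = 0 = \theta^\xi_D$, because $\xi|_{D \cap T} = 0$. If $T \subseteq D$, then $|D \setminus T| \leqslant d-u$, and so $\theta^\xi_R|_D = \xi \sqcup \phi_{D \setminus T} = \theta^\xi_D$. Thus $\theta^\xi \in \Ps_{d,r}(X,Y)$, and $\theta^\xi_T = \xi$. By Lemma \ref{spanning}, the truncations of these elements span $\Ps_{t,t}(X,Y)$.
\end{proof}

\section{Regularity}

In this section we prove the upper bound in Theorem \ref{main}.

\subsection{Tame modules}

Let $Q$ be an $\FI^m$-module. Fixing the sets $Y_j$ for $j \neq i$ gives an $\FI$-module $Y_i \mapsto Q_Y$, which we call a \emph{slice} in color $i$. Let $\Ps^{\geqslant b}_{t,t}$ be the full subcategory of $\Ps_{t,t}$ on the sets of size at least $b$.

\begin{definition}
Let $b \geqslant 0$. The module $Q$ is \emph{$b$-tame in color $i$} if for some $t$ with $0 \leqslant 2t \leqslant b$ the following holds. On sets of size at least $b$, the slices of $Q$ in color $i$ extend to $\Ps^{\geqslant b}_{t,t}$-modules, in such a way that injections in the other colors induce homomorphisms of $\Ps^{\geqslant b}_{t,t}$-modules.
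\end{definition}

\begin{proposition} \label{tame}
If $Q$ is $b_i$-tame in color $i$ for each $i \in [m]$, then $\reg(Q) \leqslant b_1 + \ldots + b_m$.
\end{proposition}

\begin{proof}
First let $m=1$ and $b = b_1$. For an $\FI$-module $U$, let $U_{\geqslant b}$ be the submodule which agrees with $U$ on sets of size at least $b$ and vanishes on smaller sets. By Lemma \ref{koszul}(2), $\reg(U/U_{\geqslant b}) \leqslant b-1$.

By \eqref{equations} and Lemma \ref{kernel}, $\reg(\Ps_{t,t}(X,-)) \leqslant 2t \leqslant b$. Lemma \ref{formal}(1) then gives $\reg(\Ps_{t,t}(X,-)_{\geqslant b}) \leqslant b$. Every $\Ps^{\geqslant b}_{t,t}$-module has a left resolution by direct sums of representable modules. Extending by zero to smaller sets, we get a resolution of the $\FI$-module $Q_{\geqslant b}$ by direct sums of modules $\Ps_{t,t}(X,-)_{\geqslant b}$. By Lemma \ref{formal}(3), $\reg(Q_{\geqslant b}) \leqslant b$. Hence $\reg(Q) \leqslant b$.

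Now let $m \geqslant 2$ and write $Y = Y' \sqcup Y_m$. The complex $C_\bullet(Q)_Y$ is the total complex of a double complex, graded by $|S \cap Y'|$ and $|S \cap Y_m|$. Fix $Y_m$, and let $Q^{(q)}$ be the $\FI^{m-1}$-module obtained by taking the $q$-th homology in the last color at $Y_m$. The double complex gives a spectral sequence
\begin{equation*}
H_p(Q^{(q)})_{Y'} \Longrightarrow H_{p+q}(Q)_Y.
\end{equation*}
By the case $m=1$, the module $Q^{(q)}$ vanishes unless $|Y_m| \leqslant b_m + q$. The differentials which define $Q^{(q)}$ are induced by injections in color $m$, so $Q^{(q)}$ is $b_i$-tame in each color $i < m$. By induction, $H_p(Q^{(q)})_{Y'}$ vanishes unless $|Y'| \leqslant b_1 + \ldots + b_{m-1} + p$. Adding the two inequalities gives the result.
\end{proof}

\subsection{The weight filtration}

Fix $0 \leqslant d < r$ and an object $X$ of $\FI^m$, and put $s = s_k(d,r)$. For $\bfw \in \N^m$ define $\FI^m$-modules
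\begin{align*}
M(R)^{\bfw} & = \{ \mu \in M(R) \mid \mu|_D = 0 \text{ for all } D \subseteq R \text{ with } \tau(D) \ngeqslant \bfw \}, \\
I^{\bfw} & = \{ \theta \in \Ps^m_{d,r}(X,-) \mid \theta_R \in M(R)^{\bfw} \text{ for all } R \}.
\end{align*}
In the first line there is no restriction on the size of $D$. In particular, $M(R)^{\bfw} = 0$ unless $\tau(R) \geqslant \bfw$. The modules $I^{\bfw}$ decrease as $\bfw$ increases, and $I^{\mathbf{0}} = \Ps^m_{d,r}(X,-)$.

\begin{lemma} \label{large weight}
If $|\bfw| > d$, then $\reg(I^{\bfw}) \leqslant 2r$.
\end{lemma}

\begin{proof}
No set $D$ with $|D| \leqslant d$ satisfies $\tau(D) \geqslant \bfw$. So for any choice of elements $\theta_R \in M(R)^{\bfw}$, both sides of each defining equation $\theta_R|_D = \theta_D$ vanish. Therefore $I^{\bfw}$ is the direct sum of the $M(R)^{\bfw}$ with $R \subseteq X$ and $|R| \leqslant r$.

Fix $R$ and $i$, and put $t = |R_i|$. For $D \subseteq R$, the category $\Ps_{t,t}$ acts on the $i$-th factor of
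\begin{equation} \label{tensor}
M(D)_Y = M(D_1)_{Y_1} \otimes_k \ldots \otimes_k M(D_m)_{Y_m}.
\end{equation}
By \eqref{naturality}, this action commutes with all the restriction maps $M(R) \to M(D)$. Thus $M(R)^{\bfw}$ is $2|R_i|$-tame in color $i$. By Proposition \ref{tame} its regularity is at most $2|R|$.
\end{proof}

For $S \subseteq [m]$ put $\bfo_S = \sum_{i \in S} \bfo_i$. The modules $I^{\bfw + \bfo_S}$ and their inclusions form a commutative cube. Let $E^{\bfw}_\bullet$ be its total complex:
\begin{equation*}
E^{\bfw}_j = \bigoplus_{S \subseteq [m], \; |S| = j} I^{\bfw + \bfo_S} \otimes \det S.
\end{equation*}
Its homology takes the place of an associated graded module.

\begin{lemma} \label{small weight}
If $|\bfw| \leqslant d$, then every homology module of the complex $E^{\bfw}_\bullet$ is $(s - |\bfw| + 2w_i)$-tame in color $i$, for each $i \in [m]$.
\end{lemma}

\begin{proof}
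Fix $i$ and put $u = |\bfw| - w_i$, so that $w_i \leqslant d-u$.

\emph{Step 1: the category $\Ps_{d-u,r-u}$ acts on the slices of $E^{\bfw}_\bullet$ in color $i$.} Let $\eta \in \Ps_{d-u,r-u}(Y_i,Y_i')$. If $|R_i| \leqslant r-u$ and $\mu \in M(R)_Y$, let $\eta \ast \mu$ be the result of applying $\eta$ to the $i$-th tensor factor, as in \eqref{tensor}. By \eqref{naturality},
\begin{equation} \label{partial naturality}
(\eta \ast \mu)|_D = \eta \ast (\mu|_D) \qquad \text{if $|D_i| \leqslant d-u$ or $D_i = R_i$.}
\end{equation}

To test whether an element lies in $M(R)^{\bfv}$, it suffices to restrict it to the sets $D$ such that, for some color $j$, one has $|D_j| < v_j$ and $D_l = R_l$ for all $l \neq j$. If $v_i \leqslant w_i+1$, then \eqref{partial naturality} applies to all these sets: for $j \neq i$ one has $D_i = R_i$, and for $j = i$ one has $|D_i| \leqslant w_i \leqslant d-u$. Thus $\eta$ preserves $M(R)^{\bfv}$ for $\bfv = \bfw + \bfo_S$.

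If $|R| \leqslant r$ and $|R_i| > r-u$, then $\tau(R) \ngeqslant \bfw$, so $M(R)^{\bfw} = 0$. Hence $\eta$ acts on $M(R)^{\bfw}$ for every $R$ with $|R| \leqslant r$. For $\theta \in I^{\bfw}_Y$ put $(\eta \ast \theta)_R = \eta \ast \theta_R$. We check that this is a $(d,r)$-pseudo-injection. Let $D \subseteq R$ with $|D| \leqslant d$. If $\tau(D) \ngeqslant \bfw$, then $\theta_D = 0$, and $(\eta \ast \theta_R)|_D = 0$ because $\eta \ast \theta_R \in M(R)^{\bfw}$. If $\tau(D) \geqslant \bfw$, then $|D_i| \leqslant d-u$, and \eqref{partial naturality} gives $(\eta \ast \theta_R)|_D = \eta \ast \theta_D$.

We have defined an action on $I^{\bfw}$ which preserves each $I^{\bfw + \bfo_S}$. It extends the action of injections in color $i$ and commutes with injections in the other colors.

\emph{Step 2: if $\eta$ truncates to zero in $\Ps_{w_i,w_i}$, then it acts as zero on the homology of $E^{\bfw}_\bullet$.} Such an $\eta$ acts as zero on $M(D)$ whenever $|D_i| \leqslant w_i$. By \eqref{partial naturality}, $(\eta \ast \mu)|_D = 0$ for all these $D$. Therefore
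\begin{equation} \label{raising}
\eta \ast I^{\bfw + \bfo_S} \subseteq I^{\bfw + \bfo_S + \bfo_i} \qquad \text{for } S \subseteq [m] \setminus \{i\}.
\end{equation}
Let $E'$ and $E''$ be the total complexes of the cubes $(I^{\bfw + \bfo_S})$ and $(I^{\bfw + \bfo_S + \bfo_i})$, where $S \subseteq [m] \setminus \{i\}$. Then $E^{\bfw}_\bullet$ is the mapping cone of the inclusion $E'' \to E'$. So the projection $E^{\bfw}_\bullet \to E'/E''$ is a quasi-isomorphism, and it commutes with the action. By \eqref{raising}, $\eta$ acts as zero on $E'/E''$.

\emph{Step 3: conclusion.} Put $b = s - |\bfw| + 2w_i = s - u + w_i$. Since $s > d \geqslant |\bfw|$, we have $b \geqslant 2w_i$. By Lemma \ref{properties of s}(3), $b \geqslant s_k(d-u,r-u) + w_i$. By Proposition \ref{extension}, the truncation functor $\Ps_{d-u,r-u} \to \Ps_{w_i,w_i}$ is therefore full on sets of size at least $b$. By Step 2, the action on homology descends to $\Ps^{\geqslant b}_{w_i,w_i}$.
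\end{proof}

\subsection{A proof of Theorem \ref{main}(1)}

\begin{proposition} \label{all modules}
Let $m \geqslant 2$, $0 \leqslant d < r$, and $s = s_k(d,r)$. Every $\Ps^m_{d,r}$-module has regularity at most $ms$.
\end{proposition}

\begin{proof}
We show that $\reg(I^{\bfw}) \leqslant ms$ by descending induction on $|\bfw|$. For all $\bfw$ with $|\bfw| > d$ this follows from Lemma \ref{large weight}, since $2r \leqslant ms$. Let $|\bfw| \leqslant d$. By Lemma \ref{small weight} and Proposition \ref{tame}, the homology modules of $E^{\bfw}_\bullet$ have regularity at most
\begin{equation*}
\sum_{i \in [m]} (s - |\bfw| + 2w_i) = ms - (m-2)|\bfw| \leqslant ms.
\end{equation*}
The terms $E^{\bfw}_j$ with $j \geqslant 1$ have regularity at most $ms$ by induction. By Lemma \ref{formal}(2), so does $E^{\bfw}_0 = I^{\bfw}$.

Taking $\bfw = \mathbf{0}$ gives the bound for every representable module $\Ps^m_{d,r}(X,-)$. An arbitrary module has a left resolution by direct sums of these, so Lemma \ref{formal}(3) applies.
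\end{proof}

\begin{proof}[A proof of Theorem \ref{main}(1)]
Choose a sequence \eqref{presentation}. By Lemma \ref{action} and Proposition \ref{all modules}, $\reg(Z) \leqslant ms$. By \eqref{dimension shift}, $\hd_j(V) \leqslant ms + j - 2$ for $j \geqslant 2$. Since $ms \geqslant 2r \geqslant r+1$, we also have $\hd_1(V) \leqslant r \leqslant ms-1$ and $\gd(V) \leqslant r-1 \leqslant ms-2$.
\end{proof}

\section{Stable ranges and sharpness}

In this section $0 \leqslant d < r$. We prove Theorem \ref{shift} and then construct extremal modules.

\subsection{A proof of Theorem \ref{shift}}

\begin{lemma} \label{split}
Let $U$ be an $\FI^m$-module with $\gd(U) < \infty$. If $U \to \Sigma_i U$ is split injective for each $i \in [m]$, then $H_j(U) = 0$ for all $j \geqslant 1$.
\end{lemma}

\begin{proof}
We use induction on $\gd(U)$, and may assume that $U \neq 0$. The splitting property passes to direct summands. It also passes to $\Sigma_l U$, since interchanging the two new points identifies $\Sigma_l U \to \Sigma_i \Sigma_l U$ with the image of $U \to \Sigma_i U$ under $\Sigma_l$. So it holds for $D_iU$, which is a summand of $\Sigma_i U$. We have $\gd(D_iU) < \gd(U)$ by \cite[Lemma 2.3]{LY}. By Lemma \ref{koszul}(3) and induction,
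\begin{equation*}
H_j(U)_{Y \sqcup \{\ast\}} \cong H_j(D_iU)_Y = 0
\end{equation*}
for $j \geqslant 1$ and $\ast$ of any color $i$. Finally, $H_j(U)_\emptyset = 0$ for $j \geqslant 1$ by Lemma \ref{koszul}(1).
\end{proof}

\begin{proof}[A proof of Theorem \ref{shift}]
(1): Let $A$ have type $\bfn$, where all $n_i \geqslant d+r$, and put $U_Y = V_{A \sqcup Y}$. Let $\ast$ have color $i$, and choose $\pi \in \Ps_{d,r}(A_i \sqcup \{\ast\}, A_i)$ as in Lemma \ref{retraction}(2). For $R \subseteq A \sqcup \{\ast\} \sqcup Y$ with $|R| \leqslant r$, take the union of $\pi_{R \cap (A_i \sqcup \{\ast\})}$ with the inclusion of the rest of $R$. This defines a $(d,r)$-pseudo-injection from $A \sqcup \{\ast\} \sqcup Y$ to $A \sqcup Y$. It is left inverse to the inclusion and natural in $Y$. By Lemma \ref{action} it splits $U \to \Sigma_i U$. So $U$ is relative projective by Lemma \ref{split}.

For optimality, let $|R| = r$, and let $W$ be the cokernel of the restriction map of $\FI$-modules
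\begin{equation*}
M(R) \to \bigoplus_{D \subseteq R, \; |D| \leqslant d} M(D).
\end{equation*}
Let $|Y| = d+r-1$, which is at least $2d$. Take a cross cycle $\xi \in M(T)_Y$ on a set $T \subseteq R$ of size $d$, with points $b_u, c_u$. The family equal to $\xi$ at $T$ and zero elsewhere lies in $\Ps_{d,d}(R,Y)$. By Lemma \ref{retraction}(1), its class in $W_Y$ maps to zero in $W_{Y \sqcup \{\ast\}}$.

This class is nonzero. Indeed, put $J = \{ b_u \mid u \in T \}$, and consider the linear form which sends $f: D \to Y$ to $(-1)^{|D|}$ if $f(D) \subseteq J$, and to 0 otherwise. Its value on $\xi$ is $(-1)^d$. It vanishes on the image of each injection $f: R \to Y$, since $f^{-1}(J)$ is nonempty and has size at most $d$.

Now pull $W$ back along the $i$-th projection $\FI^m \to \FI$. The result is presented in degrees $(d,r)$, and each of its shifts with $n_i < d+r$ has nonzero torsion. Relative projective modules are torsion free by \cite[Proposition 4.4]{LY}.

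(2): Let $\bfn \leqslant \bfn'$ with all $n_i \geqslant d+r$. The maps $V_{\bfn} \to V_{\bfn'}$ are injective by the splittings above. Their images span $V_{\bfn'}$, because a morphism from an object of degree at most $d$ to $\bfn'$ factors through $\bfn$. For the multiplicities, fix $n_j$ for $j \neq i$ and an irreducible representation of $\prod_{j \neq i} S_{n_j}$. Its multiplicity space in the corresponding slice of $V$ is an $\FI$-module presented in degrees $(d,r)$. This module has weight at most $d$ and stability degree at most $r$, so its multiplicities are stable for $n_i \geqslant d+r$ by \cite[Sections 3.1--3.3]{CEF}. Now vary one coordinate at a time.
\end{proof}

\subsection{A proof of Theorem \ref{main}(2)}

For $m=1$ the next lemma is due to Gan \cite{Gan}.

\begin{lemma} \label{increasing}
Let $V$ be presented in degrees $(d,r)$. If $j \geqslant 1$ and $0 \leqslant \hd_j(V) < \infty$, then $\hd_{j+1}(V) > \hd_j(V)$.
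\end{lemma}

\begin{proof}
Choose $Y$ of degree $\hd_j(V)$ with $H_j(V)_Y \neq 0$, and suppose that $\hd_{j+1}(V) \leqslant |Y|$. By Lemma \ref{koszul}(3), the map $H_j(V)_Y \to H_j(\Sigma_iV)_Y$ is injective, and $\hd_{j+1}(\Sigma_iV) \leqslant |Y|$. Repeating this, we find that $H_j(U)_Y \neq 0$ for every iterated shift $U$ of $V$. This contradicts Theorem \ref{shift}(1).
\end{proof}

\begin{proof}[A proof of Theorem \ref{main}(2)]
Let $\varphi: F' \to P'$ be the map \eqref{equations} of free $\FI$-modules for $X = [d+r]$. Let $\epsilon: F' \to M(\emptyset)$ be the projection onto the summand indexed by $\emptyset$. Pull $F'$ and $P'$ back along the $i$-th projection to get free $\FI^m$-modules $F^i$ and $P^i$. Define $V$ to be the cokernel of
\begin{align*}
F = \bigoplus_{i \in [m]} F^i & \longrightarrow \Big( \bigoplus_{i \in [m]} P^i \Big) \oplus M(\emptyset)^{\oplus (m-1)}, \\
(\theta^1, \ldots, \theta^m) & \longmapsto \big( (\varphi \theta^i)_{i \leqslant m}, \; (\epsilon \theta^i - \epsilon \theta^{i+1})_{i < m} \big).
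\end{align*}
It is finitely presented, in degrees $(d,r)$. The value $Z_Y$ of the kernel consists of the tuples of pseudo-injections $\theta^i \in \Ps_{d,r}(X,Y_i)$ which all have the same mass.

The masses of the elements of $\Ps_{d,r}(X,[s-1])$ form an ideal $\mathfrak{b}$ of $k$, which is proper by the definition of $s$. Let $Y$ have type $(s, \ldots, s)$. Taking the common mass gives a surjection $Z_Y \to k$. If $Y' \subsetneq Y$, then $|Y'_i| \leqslant s-1$ for some $i$, so the image of $Z_{Y'}$ is mapped into $\mathfrak{b}$. Therefore $H_0(Z)_Y$ surjects onto $k/\mathfrak{b} \neq 0$.

Since $|Y| = ms > r$, we have $H_0(F)_Y = 0$, and \eqref{dimension shift} gives $H_2(V)_Y \neq 0$. Thus $\hd_2(V) \geqslant ms$. Theorem \ref{main}(1) and Lemma \ref{increasing} now give $\hd_j(V) = ms-2+j$ by induction on $j \geqslant 2$.
\end{proof}

\section{Dependence on the ring}

In this section $m=1$ and $0 \leqslant d < r$. We prove Theorem \ref{values}. We use \cite{J} as a reference for representations of symmetric groups.

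\subsection{The smallest value}

\begin{proof}[A proof of Theorem \ref{values}(1)]
Suppose that $s_k(d,r) = r$. Let $n = r-j$ with $0 \leqslant j < d$. By Lemma \ref{properties of s},
\begin{equation*}
s_k(1,n) \leqslant s_k(d-j,r-j) \leqslant n.
\end{equation*}
So there is $\theta \in \Ps_{1,n}([n+1],[n])$ of mass 1. Let $a_x$ be the coefficient of $[x \mapsto 1]$ in $\theta_{\{x\}}$. A bijection onto $[n]$ takes the value 1 exactly once, so $\sum_{x \in R} a_x = 1$ for each $n$-element subset $R \subseteq [n+1]$. Hence the $a_x$ are all equal and $na_1 = 1$. Thus each factor of $r!/(r-d)!$ is invertible.

For the converse, put $c = r!/(r-d)!$ and $\Lambda = \Z[1/c]$. It suffices to solve the equations of Definition \ref{threshold} over $\Lambda$ with $N = r$. Let $e_l \in \Z S_r$ be the $l$-th elementary symmetric polynomial in the Jucys--Murphy elements. It acts on the irreducible rational representation indexed by $\lambda$ as the scalar $e_l(\lambda)$, the same polynomial evaluated at the contents of the boxes of $\lambda$; see \cite{Ju}.

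Let $\lambda \neq (r)$ be a partition of $r$ with $\lambda_1 \geqslant r-d$, and let $p$ be a prime not dividing $c$. The diagram of $\lambda$ has a box of content $-1$ outside its first row. The boxes of $(r)$ outside $\lambda$ have contents $j-1$ with $r-d < j \leqslant r$, and none of these is $-1$ modulo $p$. So the multisets of contents of $\lambda$ and $(r)$ differ modulo $p$, and $e_l(\lambda) \not\equiv e_l((r)) \pmod p$ for some $l$. Therefore the integers $e_l((r)) - e_l(\lambda)$ generate the unit ideal of $\Lambda$. Some $\Lambda$-linear combination $z_\lambda$ of the elements $e_l - e_l(\lambda)$ thus acts as 1 on the trivial representation and as 0 on the one indexed by $\lambda$.

Let $z \in \Lambda S_r$ be the product of these $z_\lambda$. If $|D| \leqslant d$, then by Young's rule all constituents of $M(D)_{[r]}$ over $\Q$ satisfy $\lambda_1 \geqslant r-d$. So $z$ acts on it by averaging, and $z \cdot f$ is independent of the injection $f: D \to [r]$. Choose any injections $f_R: R \to [r]$. Then $\theta_R = z \cdot f_R$ is a solution.
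\end{proof}

\subsection{The largest value}

In this subsection $d \geqslant 1$, and $Y$ is a set of size $d+r-1$.

\begin{lemma} \label{obstruction}
If $p$ separates $d$ and $r$, then $s_{\F_p}(d,r) = d+r$.
\end{lemma}

\begin{proof}
Let $q$ be the least power of $p$ greater than $d$. Then $q \leqslant r$: otherwise, since $r$ has digit zero at the leading position of $d$, we would have $r < q/p \leqslant d$. So we can choose $B \subseteq Y$ with $|B| = q-1$.

Suppose that the conclusion fails. By Lemma \ref{properties of s}(1), for every $X$ there is $\theta \in \Ps_{d,r}(X,Y)$ of mass 1 over $\F_p$. For $|D| \leqslant d$, let $a_D$ be the sum of the coefficients in $\theta_D$ of the injections with image in $B$. If $X$ is large enough, Ramsey's theorem gives a subset $R$ of size $r$ such that, for $D \subseteq R$, the value $a_D = a_{|D|}$ depends only on $|D|$. Here $a_0 = 1$.

An injection $f: R \to Y$ misses only $d-1$ points, so no $d$-element subset of $B$ is disjoint from $f(R)$. Counting such subsets by inclusion and exclusion gives
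\begin{equation*}
0 = \sum_{\substack{D \subseteq R, \; |D| \leqslant d \\ f(D) \subseteq B}} (-1)^{|D|} \binom{q-1-|D|}{d-|D|}.
\end{equation*}
Multiply by the coefficient of $f$ in $\theta_R$ and sum over $f$. We get
\begin{equation*}
0 = \sum_{j=0}^d (-1)^j \binom{q-1-j}{d-j} \binom{r}{j} a_j = (-1)^d \sum_{j=0}^d \binom{d}{j} \binom{r}{j} a_j.
\end{equation*}
The second equality follows from $\binom{q-1}{j} \binom{q-1-j}{d-j} = \binom{q-1}{d} \binom{d}{j}$ and $\binom{q-1}{j} \equiv (-1)^j \pmod p$. Since $p$ separates $d$ and $r$, Lucas' theorem shows that $\binom{d}{j} \binom{r}{j} \equiv 0 \pmod p$ for $j \geqslant 1$. Hence $a_0 = 0$, a contradiction.
\end{proof}

For the converse we work over $\Z$. For a set $R$ of size $r$, let $L$ be the cokernel of the map $M(R)_Y \to \Ps_{d,d}(R,Y)$ of Lemma \ref{retraction}(1). It is a module over the symmetric group $S_Y$, and up to isomorphism it does not depend on $R$.

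\begin{lemma} \label{specht}
The module $L$ is a quotient of the integral Specht module $S^{(r-1,d)}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{spanning} with $t=d$. For a cross cycle $\xi$ on a set of size less than $d$, there is room in $Y$ to take for $\theta^\xi$ the image of an element $\xi \sqcup g$, as in Lemma \ref{retraction}(1). This is zero in $L$. For $|T| = d$ we take the family equal to $\xi$ at $T$ and zero elsewhere. So $L$ is generated by the classes of the cross cycles
\begin{equation*}
\xi = \bigsqcup_{l=1}^d \big( [u_l \mapsto b_l] - [u_l \mapsto c_l] \big).
\end{equation*}

We claim that the class of $\xi$ does not depend on the sequence $u_1, \ldots, u_d$. Put $T = \{u_1, \ldots, u_d\}$ and let $u' \in R \setminus T$. Choose a bijection $g$ from $R \setminus (T \cup \{u'\})$ to the complement of the support of $\xi$; both sets have $r-d-1$ elements. Consider
\begin{equation*}
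\big( [u_1 \mapsto b_1, \, u' \mapsto c_1] - [u_1 \mapsto c_1, \, u' \mapsto b_1] \big) \sqcup \bigsqcup_{l=2}^d \big( [u_l \mapsto b_l] - [u_l \mapsto c_l] \big) \sqcup g.
\end{equation*}
Its only nonzero restrictions to sets of size at most $d$ are $\xi$ and $-\xi'$, where $\xi'$ is obtained from $\xi$ by replacing $u_1$ with $u'$. So $\xi$ and $\xi'$ have the same class. The same holds at every position $l$. Since $r > d$, such replacements connect any two sequences of $d$ distinct elements of $R$. This proves the claim.

Denote the class by $\langle b_1c_1 | \ldots | b_dc_d \rangle$. By the claim it is symmetric in the $d$ pairs. It changes sign when the entries of one pair are exchanged. Moreover, for distinct points,
\begin{align*}
\langle ab | \ldots \rangle + \langle bc | \ldots \rangle + \langle ca | \ldots \rangle & = 0, \\
\langle ab | ce | \ldots \rangle + \langle bc | ae | \ldots \rangle + \langle ca | be | \ldots \rangle & = 0,
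\end{align*}
where the dots stand for the same pairs in each term. The first identity already holds in $N(T)_Y$. In the second, the corresponding sum $\sigma \in N(T)_Y$ involves only $2d-1$ points of $Y$, because the terms containing $e$ cancel. There is a bijection $g'$ from $R \setminus T$ to the other $r-d$ points, and the image of $\sigma \sqcup g'$ is the family equal to $\sigma$ at $T$ and zero elsewhere. So the class of $\sigma$ is zero.

By the straightening argument in \cite[Sections 7 and 8]{J}, the module $S^{(r-1,d)}$ is generated by the tableaux of shape $(r-1,d)$, subject to antisymmetry in columns and the Garnir relations between adjacent columns. Send a tableau whose columns of length two are $(b_l,c_l)$ to $\langle b_1c_1 | \ldots | b_dc_d \rangle$. The Garnir relations for columns of lengths $(2,1)$ and $(2,2)$ become the two identities above. Those for lengths $(1,1)$ hold because the symbol ignores these columns. We obtain an equivariant surjection onto $L$.
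\end{proof}

\begin{proof}[A proof of Theorem \ref{values}(2)]
Suppose that a separating prime $p$ is not invertible in $k$. Then $k$ maps to a field of characteristic $p$. So an integral linear system which is solvable over $k$ is solvable over $\F_p$. By Lemma \ref{obstruction}, $s_k(d,r) = d+r$.

Now suppose that all separating primes are invertible in $k$. Let $\mathfrak{a} \subseteq \Z S_Y$ be the annihilator of $S^{(r-1,d)}$. Its image under the augmentation is $g\Z$ with $g \geqslant 1$, since $\mathfrak{a}$ contains the sum of all permutations.

Let $p$ divide $g$. Then the trivial module $\F_p$ is a quotient of $\Z S_Y/\mathfrak{a}$, which is a lattice in a direct sum of copies of $\Q \otimes S^{(r-1,d)}$. Composition factors modulo $p$ do not depend on the lattice, so $\F_p$ is a composition factor of $\F_p \otimes S^{(r-1,d)}$. By James' formula for two-row partitions \cite[Theorem 24.15]{J}, this forces each nonzero base $p$ digit of $d$ to equal the corresponding digit of $|Y|+1 = d+r$. Subtracting $d$, we see that $p$ separates $d$ and $r$. Hence $g$ is invertible in $k$.

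Choose $z \in \mathfrak{a}$ with augmentation $g$, and put $X = [d+r]$. We have $\Ps_{d,d} = \Ps_{d-1,d}$ and $s_{\Z}(d-1,d) \leqslant 2d-1 \leqslant |Y|$. So there is $\mu \in \Ps_{d,d}(X,Y)$ of mass 1 over $\Z$. Put $\theta_D = z \cdot \mu_D$ for $|D| \leqslant d$. By Lemma \ref{specht}, $z$ annihilates $L$. So for each $R \subseteq X$ of size $r$ there is $\theta_R \in M(R)_Y$ which restricts to $\theta_D$ for all $D \subseteq R$ with $|D| \leqslant d$. For $d < |R'| < r$, choose such an $R$ containing $R'$ and put $\theta_{R'} = \theta_R|_{R'}$. Then $\theta \in \Ps_{d,r}(X,Y)$ has mass $g$. Dividing by $g$ in $k$ gives $s_k(d,r) \leqslant d+r-1$.
\end{proof}

\subsection{Large characteristic}

\begin{proof}[A proof of Theorem \ref{values}(3)]
Let $a$ be the remainder of $r$ modulo $p$. If $a \geqslant d$, then $s_k(d,r) = r$ by (1), as required. If $a < d$, then $r-a$ is a positive multiple of $p$, so $r-a > d$, and $s_k(d,r-a) = r-a+d$ by (2). Also $s_k(d,r-a+d) = r-a+d$ by (1). Since $r-a \leqslant r \leqslant r-a+d$, Lemma \ref{properties of s}(2) gives $s_k(d,r) = r-a+d$.
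\end{proof}

\section{Questions and further remarks}

\subsection{Small characteristic}

Theorem \ref{main} expresses the optimal bound through $s_k(d,r)$ for every ring. Over $\Z$ or a field, each value of $s_k(d,r)$ is given by a finite computation in linear algebra. Theorem \ref{values} gives a closed formula over fields of characteristic 0 or greater than $d$, and characterizes the two extreme values over all rings. We have not found a closed formula for the intermediate values over $\Z$ or in characteristic $p \leqslant d$. Is there one in terms of base $p$ digits? Is $s_{\Z}(d,r)$ the maximum of the numbers $s_{\F_p}(d,r)$?

\subsection{Other product categories}

Gan and Ta \cite{GT2} have also bounded the regularity of $\mathrm{VI}^m$-modules. Pseudo-injections can be defined for vector spaces over a finite field, with subspaces in place of subsets. We do not know whether an analogue of Proposition \ref{extension} holds there, or whether it would give an optimal bound.

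\end{document}
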